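\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of Reed's bound for joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed \cite{reed} conjectured that every graph satisfies
$\chi \leq \lceil \frac12(\omega+\Delta+1) \rceil$. Rabern \cite{note} proved this, without
the ceiling, for graphs with disconnected complement. We give a short proof of Rabern's
theorem from first principles. It needs no matching theory and no structure theory of critical
graphs: after deleting large independent sets, we recolor at most two vertices at a time and add
the sizes of two cliques. We then shorten the derivation of Rabern's consequences for graphs with
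large chromatic number, with large maximum degree, or with no $1$-factor in the complement.
\end{abstract}

Graphs are finite and simple and have at least one vertex. We keep the notation of \cite{note}:
$|G|$ is the order of $G$, and $G \in R_t$ means that
$\chi(G) \leq \frac12(\omega(G)+\Delta(G)+1)+t$. Reed's conjecture thus says that every graph
lies in $R_{1/2}$. A \emph{non-neighbor} of $v$ is a vertex other than $v$ that is not adjacent
to $v$.

\begin{defn}
The \emph{join} $A+B$ is obtained from disjoint copies of the graphs $A$ and $B$ by adding all
edges between them.
\end{defn}

A graph is a join exactly when its complement is disconnected. Both $\chi$ and $\omega$ are
additive under joins, and $\Delta(A+B)$ is the larger of $\Delta(A)+|B|$ and $\Delta(B)+|A|$.

Rabern obtains $A+B \in R_0$ from the inequality in Proposition~\ref{key} below, and so will we.
The work lies in proving that inequality. The proof in \cite{note} combines a bound from the
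theory of graph associations \cite{assoc} with Reed's conjecture for $\alpha \leq 2$. The latter
is deduced from the fact that a vertex critical graph with $\chi(G) > \lceil |G|/2 \rceil$ is a
join, a theorem of Gallai \cite{gallai} which is taken there from Molloy \cite{molloy}. The
related bound in \cite{half} rests on the results of \cite{note}, and the treatment of
$\alpha \leq 2$ in \cite{superlocal} uses the Gallai--Edmonds theorem. We replace these
ingredients with Lemma~\ref{twocliques}.

\begin{defn}
A coloring of $G$ is \emph{optimal} if it has $\chi(G)$ classes. A \emph{singleton} of a coloring
is a vertex that is alone in its class.
\end{defn}

The singletons of an optimal coloring are pairwise adjacent, since otherwise two classes could be
merged. The recolorings in the next proof are the simplest cases of Rabern's Lonely Path Lemma
\cite{lonely}; in $\overline{G}$ they rule out augmenting paths of lengths $3$ and $5$. They are
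used in \cite{lonely}, with a distinction like ours between $P$ and $N$, to treat graphs having
more than $\omega/2$ singletons. Here we use them to build two cliques from a single vertex,
whatever the number of singletons.

\begin{lem}\label{twocliques}
Suppose $\alpha(G) \leq 2$, and let $S$ be the set of singletons of an optimal coloring of $G$.
Then some vertex has at most $2\omega(G) - 2|S|$ non-neighbors.
\end{lem}
\begin{proof}
The non-neighbors of any vertex form a clique, which settles the case $S = \emptyset$. Otherwise
fix $v \in S$ and let $Q$ be its clique of non-neighbors. Since $S$ is a clique, each $a \in Q$
lies in a color class $\{a,a'\}$ of size two. Since $Q$ is a clique, $a' \notin Q$, so $a'$ is
adjacent to $v$ and distinct vertices of $Q$ lie in distinct classes. Let $P$ consist of the
vertices of $Q$ adjacent to all of $S - v$, and put $N = Q \smallsetminus P$ and
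$N' = \{a' \mid a \in N\}$.
\begin{itemize}
\item[(i)] \emph{If $b \in Q$, then $b'$ is adjacent to all of $S$.} Give $b$ the color of $v$.
The coloring is still optimal, and now $b'$ and the vertices of $S - v$ are singletons.
\item[(ii)] \emph{If $a \in N$ and $b \in Q - a$, then $a'$ is adjacent to $b'$.} Give $a$ the
color of one of its non-neighbors in $S - v$, and give $b$ the color of $v$. The coloring is still
optimal, and now $a'$ and $b'$ are singletons.
\end{itemize}
If there is a vertex $b \in P$, consider the cliques
\[ (S - v) \cup P \qquad\text{and}\qquad S \cup N' \cup \{b'\}. \]
If $P = \emptyset$, consider the cliques $S$ and $S \cup N'$. In both cases the two sizes add up
to $2|S| + |Q|$. Hence $2|S| + |Q| \leq 2\omega(G)$.
\end{proof}

The next statement is Proposition 13 of \cite{note}. Our induction step is the $3$-greedy coloring
of that paper, carried out one class at a time.

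\begin{prop}\label{key}
Every graph $G$ satisfies $4\chi(G) \leq 2\omega(G) + |G| + \Delta(G) + 1$.
\end{prop}
\begin{proof}
We use induction on $|G|$. The claim is clear if $G$ has no edges, so assume that it has one.

If $\alpha(G) \geq 3$, delete a maximum independent set. Every remaining vertex loses a neighbor,
so the right side drops by at least $3+1$. The left side drops by at most $4$, and we are done by
induction.

If $\alpha(G) \leq 2$, let $S$ be the set of singletons of an optimal coloring. All other classes
have size two, so $2\chi(G) = |G| + |S|$. Lemma~\ref{twocliques} gives
$|G| - 1 - \Delta(G) \leq 2\omega(G) - 2|S|$. Therefore
\[ 4\chi(G) = 2|G| + 2|S| \leq 2\omega(G) + |G| + \Delta(G) + 1. \qedhere \]
\end{proof}

The main theorem, Proposition 14 of \cite{note}, now follows by the same addition as there.

\begin{thm}\label{join}
If $\overline{G}$ is disconnected, then $\chi(G) \leq \frac12(\omega(G) + \Delta(G) + 1)$.
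\end{thm}
\begin{proof}
Write $G = A+B$. Summing Proposition~\ref{key} over $A$ and $B$, we get
\[ 4\chi(G) \leq 2\omega(G) + (\Delta(A) + |B|) + (\Delta(B) + |A|) + 2
\leq 2\omega(G) + 2\Delta(G) + 2. \qedhere \]
\end{proof}

This completes the proof of the main theorem. Equality holds for complete graphs and for
$C_5 + C_5$.

\bigskip

The rest of this note recovers the other results announced in the abstract of \cite{note}. Only
from here on do we rely on outside theorems.

\begin{defn}
We write $\nu(H)$ for the largest size of a matching in $H$. The graph $H$ is
\emph{factor-critical} if, for each vertex $v$, some matching covers every vertex except $v$. It is
\emph{matching covered} if each of its edges lies in a $1$-factor.
\end{defn}

We use the Gallai--Edmonds theorem in the form given in \cite[Theorem 2.2.3]{diestel}.

\begin{thm}\label{GE}
Every graph $H$ has a set $X$ of vertices such that all components of $H - X$ are factor-critical
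and some matching joins the vertices of $X$ to $|X|$ different components of $H - X$.
\end{thm}

In \cite{note}, the next result is derived from Tutte's theorem, Corollary~\ref{half}(a) and a
further bound for joins of many graphs. A single application of Theorem~\ref{join} is enough.

\begin{prop}\label{matching}
Every graph $G$ with $\nu(\overline{G}) < \lfloor |G|/2 \rfloor$ lies in $R_0$.
\end{prop}
\begin{proof}
Apply Theorem~\ref{GE} to $\overline{G}$, and let $Y$ consist of $X$ and the vertices of the $|X|$
components matched to it. Some matching of $\overline{G}$ covers exactly $Y$. There are at least
two further components, since otherwise this matching would extend to one missing at most one
vertex. So $J = G - Y$ is a join. Vertices in different components of $\overline{G} - X$ are
adjacent in $G$, and hence
\[ \omega(G) \geq \omega(J) + |X|, \qquad \Delta(G) \geq \Delta(J) + |Y| - |X|. \]
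Coloring $Y$ in pairs and applying Theorem~\ref{join} to $J$ gives
\[ 2\chi(G) \leq 2\chi(J) + |Y| \leq \omega(J) + \Delta(J) + 1 + |Y|
\leq \omega(G) + \Delta(G) + 1. \qedhere \]
\end{proof}

\begin{cor}\label{half}
The following hold for every graph $G$.
\begin{itemize}
\item[(a)] If $\chi(G) > \lceil |G|/2 \rceil$, then $G \in R_0$.
\item[(b)] If $|G|$ is even and $G \notin R_0$, then $\overline{G}$ has a $1$-factor.
\item[(c)] If $|G|$ is even and $G \notin R_1$, then $\overline{G}$ is matching covered.
\end{itemize}
\end{cor}
\begin{proof}
Part (a) follows from Proposition~\ref{matching} because
$\chi(G) \leq |G| - \nu(\overline{G})$, and (b) is its even order case. In (c) we have
$|G| \geq \chi(G) > 2$. If $uv$ is an edge of $\overline{G}$, then
$\chi(G - u - v) \geq \chi(G) - 1$, so $G - u - v \notin R_0$. By (b), its complement has a
$1$-factor, to which we add $uv$.
\end{proof}

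For the degree condition we follow the count in Proposition 18 of \cite{note}. Using the
Erd\H{o}s--Szekeres bound \cite{ES} on Ramsey numbers, $r(3,\ell+1) \leq \binom{\ell+2}{2}$, lets
us do without graph associations here as well.

\begin{prop}
Every graph $G \notin R_{1/2}$ satisfies
\[ \Delta(G) < |G| - \sqrt{|G| + 2\alpha(G) + 1} \leq |G| - \sqrt{|G| + 7}. \]
\end{prop}
\begin{proof}
Put $n = |G|$ and $D = n - \Delta$. We have $2\chi \geq \omega + \Delta + 3$, while
$2\chi \leq n+1$ by Corollary~\ref{half}(a). So $\omega \leq D - 2$. The non-neighbors of a vertex
number at least $D-1$ and thus do not form a clique. Hence $\alpha \geq 3$, which gives the second
inequality.

Remove a maximum independent set, and then remove independent triples for as long as possible, say
$k$ of them. The remaining $m = n - \alpha - 3k$ vertices contain no independent triple, so
$m < \binom{\omega+2}{2} \leq \binom{D}{2}$. Coloring them in non-adjacent pairs until only a
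clique is left takes at most $(m+\omega)/2$ colors in all. Therefore
\[ \omega + \Delta + 3 \leq 2\chi \leq 2 + 2k + m + \omega = n - \alpha - k + 2 + \omega, \]
that is, $\alpha + k \leq D - 1$. In particular $D \geq 4$, and
\[ n + 2\alpha + 1 = 3(\alpha + k) + m + 1 \leq 3(D-1) + \binom{D}{2}
= D^2 - \frac{(D-2)(D-3)}{2} < D^2. \qedhere \]
\end{proof}

Finally, Theorem~\ref{join} applied to $G+G$ returns Proposition~\ref{key} for $G$. The two
statements are therefore equivalent, and any proof of the join theorem is also a proof of that
inequality.

\end{document}
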